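\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{subsection}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\aaa{\mathfrak{a}}
\newcommand\ttt{\mathfrak{t}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\X{\mathbf{X}}
\newcommand\GG{\mathbf{G}}
\newcommand\F{\mathscr{F}}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\bomega{\boldsymbol{\omega}}
\newcommand\eps{\varepsilon}
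\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\inner[1]{\langle#1\rangle}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\im{im}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Lie{Lie}

\begin{document}

\title{Convexity for Hamiltonian stacks without cleanness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kirwan convexity theorem for \'etale symplectic stacks
under hypotheses that can be tested in any atlas.  It contains the
convexity theorems of Hoffman and Sjamaar and of Lin and Sjamaar for
clean actions, covers transversely isometric actions on Riemannian
foliations, and applies also to actions whose moment body is not a
polyhedron.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

The moment map image of a Hamiltonian torus action on a compact
connected symplectic manifold is convex.  On the leaf space of a
transversely symplectic foliation this is no longer so.  The purpose
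of this paper is to identify the critical points of the moment map
that are responsible for the failure, and to prove convexity in their
absence.

The classical theorem is due to Atiyah~\cite{atiyah}, Guillemin and
Sternberg~\cite{gs}, and, for nonabelian groups, Kirwan~\cite{kirwan}.
Foliated versions were obtained by He~\cite{he}, Ishida~\cite{ishida},
and Ratiu and Zung~\cite{rz}.  The most general one known to us is
that of Lin and Sjamaar~\cite[Theorem~2.2]{ls}, which requires a
\emph{clean} action of a compact group on a presymplectic manifold.
From it Hoffman and Sjamaar deduce the first main result of their
paper on Hamiltonian stacks~\cite[Theorem~7.4.2]{hs}: if a Hamiltonian
stack has a presentation in which a compact connected group $G_0$ acts
cleanly on a compact connected manifold $X_0$, then its moment body is
a convex polyhedron.  As Lin and Sjamaar point out, cleanness is
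usually destroyed by pulling back along a submersion.  It is therefore
a property of a presentation and not of the stack.

Our main result, Theorem~\ref{theorem;main}, replaces both cleanness
and the compactness of $X_0$ by weaker conditions that do not depend
on the atlas.  The local condition, \emph{tameness}, is simplest for a
stacky torus.  In that case it says that a critical point $x$ of a
component $\mu^\xi$ of the moment map must be a local minimum of
$\mu^\xi$, unless the Hessian has index at least $2$ on the kernel of
$T_x\mu$.  No Morse-Bott property, invariant metric, or normal form is
assumed.  The global condition, \emph{proper generation}, is a variant
of Haefliger's compact generation~\cite{haefliger}.  Under these two
conditions, and for any compact Lie algebra, we show that the moment
body is convex and that the fibres over it are connected.

The moment body of a tame action need not be a polyhedron.  In our
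running example every compact connected domain with smooth boundary
occurs as a moment body, and the action is tame exactly when the
domain is convex.  We recover polyhedrality when the components of the
moment map are Morse-Bott with symplectic critical manifolds.  We also
obtain openness of the map onto the moment body when the action is
\emph{elliptic}, meaning that each stabilizer algebra preserves a
metric near the point it fixes.  Clean actions are elliptic, so the
convexity and polyhedrality assertions of~\cite{ls} and~\cite{hs} are
special cases of our theorem.  Transversely isometric actions on
Riemannian foliations are elliptic too, whether or not they are clean
(Corollary~\ref{corollary;foliation}).  The Morse theory of such
actions has been developed by Lin and Wang~\cite{lw}, who prove Kirwan
surjectivity and injectivity in the abelian case.  The examples in
\S\,\ref{subsection;sharp} show that neither of our two conditions can
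be omitted and that openness fails for general tame actions.

Local-to-global principles such as that of Hilgert, Neeb, and
Plank~\cite{hnp} call for a Hausdorff space and a map that is locally
open onto convex cones, and we have neither.  We return instead to
Kirwan's idea~\cite{kirwan} of studying the distance from the moment
map to a coadjoint orbit.  We combine it with the cross-sections of
Guillemin and Sternberg~\cite{gs} and with Atiyah's
observation~\cite{atiyah} that connectedness is governed by critical
points of index~$1$.  The Hessian on the kernel of the differential is
a standard tool in control theory~\cite[Chapter~20]{as}, and our last
step, from unique nearest points and local supporting hyperplanes to
convexity, is in the spirit of classical theorems of Motzkin and
Tietze.  For related Morse-theoretic work on the connectedness of
fibres of integrable systems see~\cite{prv}, \cite{st}, and~\cite{si}.

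The other two main results of~\cite{hs}, on symplectic reduction and
on the Duistermaat-Heckman theorem, are not pursued here.  Recent work
on higher and derived reduction includes~\cite{cdj}
and~\cite{sheshko}.


\section{Notation and conventions}

Our terminology for stacks and groupoids is that of~\cite{hs}.
Manifolds are smooth and second countable.  They are Hausdorff, except
for arrow manifolds of groupoids and the manifold of
Example~\ref{example;glue}.  Local minima need not be strict.  The
\emph{index} of a quadratic form is the largest dimension of a
subspace on which it is negative definite.  A convex set is
\emph{locally polyhedral} if its intersection with every polytope is a
polytope.

We fix a compact Lie algebra $\g$ and identify $\g^*$ with $\g$ by an
invariant inner product.  The adjoint group $K$, generated by the
operators $e^{\ad a}$, is compact and connected.  The stabilizer
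$K_\nu$ of any $\nu\in\g$ is connected, and $\g_\nu$ denotes the
centralizer of $\nu$.  We fix a maximal abelian subalgebra $\ttt$ and
a closed Weyl chamber $C\subseteq\ttt$, and we let $q(\nu)$ be the
point where the orbit $K\nu$ meets $C$.  We will use the standard fact
that $\abs{q(\nu)-q(\eta)}$ is the distance between the orbits $K\nu$
and $K\eta$.


\section{Hamiltonian stacks and proper generation}

Here we recall the objects of study, in the infinitesimal form in
which we need them, and formulate the global hypothesis of the
convexity theorem.

\subsection{Hamiltonian stacks}

Let $\X$ be a nonempty \'etale stack.  An atlas $X_0\to\X$ determines
a foliation groupoid $X_1\rightrightarrows X_0$.  We write $x\sim y$
if $x$ and $y$ are joined by an arrow.  This equivalence relation is
\emph{open}, that is, saturations of open sets are open.  The quotient
$\abs{\X}=X_0/{\sim}$ is the coarse moduli space, and $\X$ is
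\emph{connected} or \emph{compact} if $\abs{\X}$ is.

A \emph{chart} is an \'etale morphism $M\to\X$ from a manifold.  A
small transversal $M$ to the foliation of $X_0$ at a point $x$ is a
chart, and near $x$ the atlas factors through the submersion onto $M$
whose fibres are the plaques.  Two charts through the same point of
$\abs{\X}$ are locally isomorphic over $\X$.  We use ordinary type for
the pullback of a form or a map on $\X$ to an atlas or a chart.

\begin{definition}\label{definition;hamiltonian}
A \emph{Hamiltonian $\g$-stack} is a symplectic \'etale stack
$(\X,\bomega)$ together with a morphism $\bmu\colon\X\to\g$ such that
in every chart $M$ the vector fields $\xi_M$ defined by
$\iota_{\xi_M}\omega=d\mu^\xi$, where $\mu^\xi=\inner{\mu,\xi}$,
satisfy $T\mu(\xi_M)=[\xi,\mu]$ for all $\xi\in\g$.  We put
$\psi=q\circ\mu$, and we call $\Delta(\X)=\psi(\abs{\X})\subseteq C$
the \emph{moment body}.
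\end{definition}

If $\GG$ is a connected \'etale Lie group stack with $\Lie(\GG)=\g$,
then a Hamiltonian $\GG$-stack in the sense of~\cite[\S\,7.3]{hs} is a
Hamiltonian $\g$-stack.  In that case the image of $\bmu$ is
$K$-invariant, so $\Delta(\X)=\bmu(\X)\cap C$ as in~\cite{hs}.

In a chart the map $\xi\mapsto\xi_M$ is an anti-homomorphism, so it
integrates to a local Lie group action.  We write this action as
$\exp(a)\cdot y$; it satisfies $\mu(\exp(a)\cdot y)=e^{\ad a}\mu(y)$.
For $x\in M$ let $\g\cdot x\subseteq T_xM$ be the space of all vectors
$\xi_M(x)$, and let $\g_x$ be the stabilizer algebra.  Then
\[
\ker T_x\mu=(\g\cdot x)^\omega,\qquad
\g_x=\{\,\xi\in\g\mid d_x\mu^\xi=0\,\}\subseteq\g_{\mu(x)}.
\]

The \emph{leaf stack} of a presymplectic manifold is the classifying
stack of the monodromy groupoid of its null foliation.  It is a
symplectic \'etale stack by~\cite[\S\S\,5.5, 5.9]{hs}.

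\begin{example}\label{example;domain}
Let $\rho\colon\R^n\to\R$ be a smooth function with regular value $0$
such that $D=\{\rho\le0\}$ is nonempty, compact, and connected.  Give
$\TT^n\times\R^n\times\CC=T^*\TT^n\times\CC$ its standard symplectic
form.  The hypersurface
\[
X_0=\{\,(\theta,p,z)\mid\rho(p)+\abs{z}^2=0\,\}
\]
is a compact connected presymplectic manifold, on which the torus
$\TT^n$ acts with moment map $\mu=p$.  By~\cite[Theorem~7.2.1]{hs} its
leaf stack $\X_D$ is a Hamiltonian $\TT^n$-stack, and
$\Delta(\X_D)=D$.  This is Lerman's symplectic cut~\cite{lerman},
performed with a Hamiltonian whose flow need not be periodic.  Other
examples with curved images are given in~\cite{ls} and~\cite{rz}.
\end{example}

\subsection{Properly generated moment maps}

\begin{definition}\label{definition;generated}
Let $P$ be a manifold with an open equivalence relation $\sim$, and
let $f$ be an invariant continuous map from $P$ to a Euclidean space.
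A \emph{generating pair} for $f$ consists of an open set
$U\subseteq P$ and a closed set $R\subseteq P\times P$ such that
\begin{enumerate}
\item
$U$ meets every equivalence class and $f|_{\bar U}$ is proper;
\item
$R$ consists of pairs of equivalent points, and $R\cap(U\times U)$
generates the restriction of $\sim$ to $U$.
\end{enumerate}
A moment map $\bmu$ is \emph{properly generated} if
$\mu\colon X_0\to\g$ has a generating pair for some atlas $X_0$.
\end{definition}

\begin{lemma}\label{lemma;atlas}
If $\bmu$ is properly generated, then $\mu$ has a generating pair in
every atlas.
\end{lemma}

\begin{proof}
Any two atlases are covered by a third, so it suffices to compare two
atlases related by a surjective submersion $\pi\colon Z_0\to X_0$ over
$\X$.  Then $z\sim z'$ if and only if $\pi(z)\sim\pi(z')$.  If $(U,R)$
is a generating pair in $Z_0$, then $\pi|_{\bar U}$ is proper, and
therefore $\pi(U)$ and $(\pi\times\pi)(R\cap(\bar U\times\bar U))$
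form a generating pair in $X_0$.

Conversely, let $(U,R)$ be a generating pair in $X_0$.  We may assume
that $R$ contains the diagonal.  Using local sections of $\pi$, choose
relatively compact open sets $V_i\subseteq Z_0$ whose images form a
locally finite cover of $X_0$.  Their union $V$ maps onto $X_0$, and
$\pi|_{\bar V}$ is proper.  Hence $V\cap\pi^{-1}(U)$ and
$(\pi\times\pi)^{-1}(R)$ form a generating pair in $Z_0$.
\end{proof}

\begin{lemma}\label{lemma;leaf}
If $\X$ is the leaf stack of a presymplectic manifold $X_0$ and
$\mu\colon X_0\to\g$ is proper, then $\bmu$ is properly generated.
\end{lemma}

\begin{proof}
Choose a locally finite family of compact foliation boxes whose
interiors cover $X_0$.  Take $U=X_0$, and let $R$ consist of the pairs
of points that lie in one plaque of one box.  Then $R$ is a locally
finite union of compact sets, and the classes of the equivalence
relation it generates are the leaves.
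\end{proof}

The condition also holds if the pseudogroup of an \'etale presentation
of $\X$ is compactly generated~\cite{haefliger}.  This means that some
relatively compact open set $U$ meets all orbits, and that the
pseudogroup induced on $U$ has finitely many generators, each of which
extends within the pseudogroup to a neighbourhood of the closure of
its domain.  One takes for $R$ the union of the closures of their
graphs.


\section{Tame actions}

This section introduces the local hypothesis of the convexity theorem
and compares it with several more restrictive ones, including
cleanness.  Throughout, $\X$ is a Hamiltonian $\g$-stack.

\subsection{Critical pairs}\label{subsection;critical}

Let $X_0$ be an atlas.  A \emph{critical pair} is a pair
$(x,\xi)\in X_0\times\g$ with $d_x\mu^\xi=0$.  Given such a pair, we
put $\nu=\mu(x)$, we denote by $H$ the Hessian of $\mu^\xi$ at $x$,
and we define
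\[
E=(T_x\mu)^{-1}\bigl([\xi,\g_\nu]\bigr),\qquad Y=\mu^{-1}(\g_\nu).
\]
The \emph{index} $\ind(x,\xi)$ is the index of $H|_E$.

\begin{definition}\label{definition;tame}
The action is \emph{tame} if, for every critical pair $(x,\xi)$ with
$\ind(x,\xi)\le1$, the function $\mu^\xi|_Y$ has a local minimum at
$x$.
\end{definition}

For abelian $\g$ we have $E=\ker T_x\mu$ and $Y=X_0$, which gives the
condition stated in the introduction.  Critical pairs, their indices,
and the local minimum property are unchanged under pullback by a
submersion.  So tameness can be tested in any atlas, or in charts.

\begin{example}\label{example;domain-tame}
In Example~\ref{example;domain} the map $\mu$ is a submersion where
$z\ne0$.  Let $x=(\theta_0,p_0,0)\in X_0$, so that $p_0\in\partial D$,
and let $e$ be the inward unit normal at $p_0$.  Write $p=p_0+p'+se$
with $p'\perp e$.  Then $(\theta,p',z)$ are coordinates on $X_0$ near
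$x$, and for $p'=0$ we have
$s=\abs{z}^2/\abs{d_{p_0}\rho}+O(\abs{z}^4)$.  So the critical pairs
at $x$ are the pairs $(x,ce)$ with $c\in\R$, and the index is $2$ for
$c<0$ and $0$ for $c\ge0$.  Thus $\X_D$ is tame if and only if $D$
lies locally on the inner side of each tangent hyperplane of
$\partial D$.  In particular $\X_D$ is tame if $D$ is convex.
\end{example}

We record some facts about a point $x$ of a chart $M$.  Let
$\nu=\mu(x)$ and $\m=\g_\nu^\perp=[\g,\nu]$.  The image of $T_x\mu$
contains $\m$, so $Y=\mu^{-1}(\g_\nu)$ is a submanifold near $x$, the
\emph{cross-section} of~\cite{gs}.  It is preserved by the local
action of $\g_\nu$, and
$T_xY=(T_x\mu)^{-1}(\g_\nu)=(\m\cdot x)^\omega$.  The form
$\omega_x(a_M,b_M)=\inner{a,[b,\nu]}$ is nondegenerate on $\m$, so
\begin{equation}\label{equation;split}
T_xM=T_xY\oplus\m\cdot x
\end{equation}
is an $\omega$-orthogonal sum of symplectic subspaces.  For
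$\xi\in\g_x$ let $A$ be the linearization of $\xi_M$ at $x$.  Then
\begin{equation}\label{equation;linear}
H(v,w)=\omega_x(Av,w),\quad T_x\mu(Av)=[\xi,T_x\mu(v)],\quad
A(a_M(x))=[\xi,a]_M(x).
\end{equation}
It follows that $\im A=(\ker A)^\omega$, that $A$ preserves both
summands in~\eqref{equation;split}, and that
\begin{equation}\label{equation;sandwich}
A(T_xY)\subseteq E\subseteq T_xY.
\end{equation}

\subsection{Actions of Bott type and elliptic actions}

\begin{definition}
The action is of \emph{Bott type} if in every chart each component
$\mu^\xi$ is a Morse-Bott function with symplectic critical manifolds.
It is \emph{elliptic} if every point $x$ of every chart has a
neighbourhood with a Riemannian metric that is invariant under $\g_x$.
\end{definition}

Explicitly, Bott type means the following for every critical pair
$(x,\xi)$ in a chart: the zero set $Z$ of $\xi_M$ is a submanifold
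near $x$, its tangent space is $T_xZ=\ker A$, and
$\ker A\cap\im A=0$.

\begin{proposition}\label{proposition;bott}
\leavevmode
\begin{enumerate}
\item\label{item;one}
An action of Bott type is tame if and only if no critical pair has
index~$1$.
\item\label{item;even}
An action of Bott type is tame if all Morse indices of all components
$\mu^\xi$ are even.
\item\label{item;elliptic}
An elliptic action is of Bott type and tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x,\xi)$ be a critical pair in a chart $M$.

\eqref{item;one}~If $\mu^\xi|_Y$ has a local minimum at $x$, then
$H\ge0$ on $T_xY\supseteq E$.  So a tame action has no pair of
index~$1$.  For the converse we must show that $\ind(x,\xi)=0$ implies
that $\mu^\xi|_Y$ has a local minimum at $x$.  Since
$\ker A\cap\im A=0$, we have
\[
T_xY=(\ker A\cap T_xY)\oplus A(T_xY).
\]
The first summand is the radical of $H|_{T_xY}$, because $T_xY$ is
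symplectic and $A$-invariant.  By~\eqref{equation;sandwich},
$\ind(x,\xi)$ is therefore the index of $H|_{T_xY}$.

The moment map sends $Z$ into $\g_\xi$.  The local action of $\g_\xi$
preserves $Z$, so $T_x\mu(T_xZ)$ contains $[\g_\xi,\nu]$, which is a
complement of $\g_\xi\cap\g_\nu$ in $\g_\xi$.  By transversality
$Z\cap Y$ is a submanifold near $x$ with tangent space
$\ker A\cap T_xY$.  Thus $\mu^\xi|_Y$ is critical along $Z\cap Y$, and
its Hessian at $x$ is nondegenerate in the normal directions.  If
$\ind(x,\xi)=0$, the Morse-Bott lemma shows that $x$ is a local
minimum.

\eqref{item;even}~Suppose that an $A$-invariant subspace $V$ has an
inner product for which $A|_V$ is skew.  Then the index of $H|_V$ is
even.  Indeed, the sum of the negative eigenspaces of $H|_V$ is
$A$-invariant, and on it $A$ is skew and, by~\eqref{equation;linear},
injective.  This remark applies to $V=\m\cdot x$, where $A$ is
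conjugate to $\ad\xi|_\m$.  The decomposition~\eqref{equation;split}
is $H$-orthogonal, so $\ind(x,\xi)$ has the same parity as the Morse
index.  Now use~\eqref{item;one}.

\eqref{item;elliptic}~In normal coordinates at $x$ for a
$\g_x$-invariant metric, $\xi_M$ is the linear vector field defined by
the skew operator $A$.  So the action is of Bott type.  The remark
above, with $V=T_xM$, shows that the Morse indices are even.
\end{proof}

\subsection{Clean actions}

Let a compact connected Lie group $G_0$ act on a presymplectic
manifold $X_0$ with null foliation $\F$ and with an equivariant moment
map $\mu$.  Let $\g$ be a quotient of $\g_0=\Lie(G_0)$ whose dual
contains $\mu(X_0)$.  (In~\cite{ls} one has $\g=\g_0$, and
in~\cite{hs} $\g$ is the Lie algebra of the group stack.)  The action
is \emph{clean} if for every $x$ each $\xi\in\g_0$ with
$\xi_{X_0}(x)\in T_x\F$ is a sum $\xi'+\xi''$, where $\xi'_{X_0}$
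vanishes at $x$ and $\xi''_{X_0}$ is tangent to $\F$ near $x$.
Actions that are clean in the sense of~\cite{ls} or of~\cite{hs} have
this property.

\begin{proposition}\label{proposition;clean}
If the $G_0$-action is clean, then the $\g$-action on the leaf stack
is elliptic.
\end{proposition}

\begin{proof}
Choose a $G_0$-invariant metric on $X_0$, and let $M$ be the image
under the Riemannian exponential map of a small ball in
$(T_x\F)^\perp$.  This transversal is invariant under the stabilizer
of $x$ in $G_0$.  Every element of the stabilizer algebra $\g_x$ of
the chart $M$ is represented by a sum $\xi'+\xi''$ as above.  The
function $\mu^{\xi''}$ is constant near $x$, so $\xi''_M=0$ near $x$.
The vector field $\xi'_{X_0}$ is tangent to $M$, so it restricts to
$\xi'_M$, which therefore preserves the induced metric.
\end{proof}


\section{The convexity theorem}

We first state the theorem.  The proof rests on a connectedness lemma
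for invariant functions and on a local analysis of the distance to an
orbit, which occupy the following two subsections.

\subsection{Statement of the theorem}

\begin{theorem}\label{theorem;main}
Let $\g$ be a compact Lie algebra and let $(\X,\bomega,\bmu)$ be a
connected Hamiltonian $\g$-stack.  Suppose that $\bmu$ is properly
generated and that the action is tame.
\begin{enumerate}
\item\label{item;connected}
For every $\lambda\in C$ the nonempty sets
$\{\abs{\psi-\lambda}\le r\}$ are connected subsets of $\abs{\X}$, and
every local minimum of $\abs{\psi-\lambda}$ is global.  In particular
the fibres of $\psi\colon\abs{\X}\to\Delta(\X)$ are connected.
\item\label{item;convex}
The moment body $\Delta(\X)$ is closed and convex.
\item\label{item;polyhedral}
If the action is of Bott type, then $\Delta(\X)$ is locally
polyhedral.  If moreover $\X$ is compact, then $\Delta(\X)$ is a
polytope.
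\item\label{item;open}
If the action is elliptic, then $\psi\colon\abs{\X}\to\Delta(\X)$ is
open.
\end{enumerate}
\end{theorem}

\subsection{A connectedness lemma}

Let $f$ be a continuous function on a manifold $P$.  We call $p\in P$
a \emph{descending point} if it has an open neighbourhood $B$ such
that $B\cap\{f<f(p)\}$ is connected and is dense in
$B\cap\{f\le f(p)\}$.  A descending point is not a local minimum.

\begin{lemma}\label{lemma;descending}
Regular points of a smooth function are descending, and so are
critical points where the Hessian has index at least $2$.
\end{lemma}

\begin{proof}
The first case is clear.  In the second case the Morse lemma with
parameters gives coordinates $(u,w)$ centred at $p$, with $u\in\R^2$,
in which $f=f(p)-\abs{u}^2+g(w)$ and $g(0)=0$.  Let
$B=\{\abs{u}<\eps\}\times B'$, where $\eps$ is small and $B'$ is a
ball about $0$ on which $\abs{g}<\eps^2/4$.  The shell
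$\{\eps/2<\abs{u}<\eps\}\times B'$ is connected and lies in
$\{f<f(p)\}$.  Any other point of $B$ can be moved into the shell
along a ray in the $u$-plane, and $f$ decreases strictly along the
way.  Both required properties follow.
\end{proof}

\begin{lemma}\label{lemma;connected}
Let $P$ be a manifold with an open equivalence relation such that
$P/{\sim}$ is connected.  Let $f\colon P\to[0,\infty)$ be an invariant
continuous function that has a generating pair $(U,R)$.  Suppose that
every point of $P$ is a local minimum or a descending point.  Then
every nonempty set $\{f\le c\}$ has connected image in $P/{\sim}$, and
every local minimum of $f$ is global.
\end{lemma}

\begin{proof}
By a \emph{colouring} of a saturated subset of $P$ we mean an
invariant locally constant function from it to $\{0,1\}$.  Since the
relation is open, the image of the subset in $P/{\sim}$ is connected
if and only if all its colourings are constant.  Openness also implies
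that the closure of a saturated set is saturated.

\emph{Step}~1.  \emph{A colouring $\chi$ of $\{f\le c\}$ extends to
$\{f\le c+\eps\}$ for some $\eps>0$.}  The sets $\chi^{-1}(0)$ and
$\chi^{-1}(1)$ are closed in $P$, so they have disjoint open
neighbourhoods $W_0$ and $W_1$.  The sets
\begin{gather*}
\{\,p\in\bar U\mid f(p)\le c+\eps\,\}\setminus(W_0\cup W_1),\\
\{\,(p,p')\in R\cap(\bar U\times\bar U)\mid f(p)\le c+\eps\,\}
\setminus\bigl((W_0\times W_0)\cup(W_1\times W_1)\bigr)
\end{gather*}
are compact and decrease to the empty set as $\eps\downarrow0$.  Fix
$\eps>0$ for which both are empty.  If $f(p)\le c+\eps$, choose
$u\in U$ with $u\sim p$, and give $p$ the colour $i$ for which
$u\in W_i$.  Two choices of $u$ are linked by a chain in $U$ whose
consecutive members form, in some order, a pair in $R$.  So the colour
is well defined and invariant.  It is locally constant because the
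saturation of $U\cap W_i$ is open, and it extends $\chi$.

\emph{Step}~2.  \emph{A colouring $\chi$ of $\{f<c\}$ extends to
$\{f\le c\}$.}  Let $L$ be the set of local minima of $f$ with value
$c$.  Then $\{f\le c\}$ is the disjoint union of $L$ and the closure
of $\{f<c\}$, so $L$ is saturated and relatively open.  A point $p$ of
$f^{-1}(c)\setminus L$ is descending.  Let $B$ be a neighbourhood of
$p$ as in the definition.  Then $\chi$ has a constant value $i$ on
$B\cap\{f<c\}$, and $B\cap\{f\le c\}$ lies in the closure of
$\chi^{-1}(i)$ and misses the closure of $\chi^{-1}(1-i)$.  Hence $L$
and the closures of $\chi^{-1}(0)$ and $\chi^{-1}(1)$ partition
$\{f\le c\}$ into three saturated, relatively open sets.  This gives
the extension.

\emph{Step}~3.  Let $\chi_0$ be a colouring of $\{f\le c\}$.  Order by
extension the colourings that extend $\chi_0$ to a set $f^{-1}(I)$,
where $I\supseteq(-\infty,c]$ is an interval.  The union of a chain is
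again such a colouring.  Indeed, if the union of the intervals has a
largest element, then it occurs in the chain, and otherwise each point
of its preimage is interior to the domain of some member.  By Zorn's
lemma there is a maximal extension, and by Steps~1 and~2 its domain is
$P$.  It is constant because $P/{\sim}$ is connected.  So $\chi_0$ is
constant.

Finally, by Step~2 the indicator function of $L$ is a colouring of
$\{f\le c\}$.  If $L$ is nonempty, it follows that $\{f<c\}$ is empty.
\end{proof}

\subsection{The distance to an orbit}

In this subsection we assume that the action is tame.  The first lemma
allows us to work with the map $\psi$, which is not smooth.

\begin{lemma}\label{lemma;straighten}
Let $x_n\to x$ in a chart $M$.  After passing to a subsequence, there
exist $k\in K$ and $y_n\to x$ such that $\mu(y_n)=k\psi(x_n)$ and
$\mu(x)=k\psi(x)$.
\end{lemma}

\begin{proof}
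Write $\mu(x_n)=k_n\psi(x_n)$.  We may assume that $k_n\to k$.  For
large $n$ we have $kk_n^{-1}=e^{\ad a_n}$ with $a_n\to0$.  Put
$y_n=\exp(a_n)\cdot x_n$.
\end{proof}

For $x\in M$ and $\nu=\mu(x)$, let $N_x$ be the set of all
$\xi\in\g_x$ such that $\mu^\xi|_Y$ has a local minimum at $x$.

\begin{lemma}\label{lemma;support}
The set $N_x$ is $K_\nu$-invariant.  If $k\in K$ and $\beta\in\ttt$
satisfy $\nu=k\psi(x)$ and $k\beta\in N_x$, then
$\inner{\beta,\psi(y)-\psi(x)}\ge0$ for all $y$ near $x$.
\end{lemma}

\begin{proof}
By tameness and~\eqref{equation;sandwich}, $N_x$ consists of those
$\xi\in\g_x$ whose Hessian is positive semidefinite on $T_xY$.  So
$N_x$ is closed.  Let $\xi\in N_x$, let $a\in\g_\nu$ be small, and put
$\xi'=e^{\ad a}\xi\in\g_\nu$.  For $y\in Y$ near $x$ we have
\[
\mu^{\xi'}(y)=\mu^\xi(\exp(-a)\cdot y)\ge\inner{\nu,\xi}
=\mu^{\xi'}(x).
\]
In particular $d_x\mu^{\xi'}$ vanishes on $T_xY$.  It also vanishes on
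$\m\cdot x$, because $T_x\mu(\m\cdot x)=\m\perp\xi'$.  Therefore
$\xi'\in N_x$.  We have shown that
$\{\,k\in K_\nu\mid k\xi\in N_x\,\}$ is closed and open.  Since
$K_\nu$ is connected, the first assertion follows.

Suppose the second assertion fails along a sequence $x_n\to x$.  Let
$k'\in K$ and $y_n$ be given by Lemma~\ref{lemma;straighten}.  Then
$k'k^{-1}\in K_\nu$, so $\xi=k'\beta$ lies in $N_x$.  Both $\mu(y_n)$
and $\nu$ lie in the abelian algebra $k'\ttt$, so $y_n\in Y$.  But
$\mu^\xi(y_n)-\mu^\xi(x)=\inner{\beta,\psi(x_n)-\psi(x)}<0$, which is
a contradiction.
\end{proof}

Let $X_0$ be an atlas and let $\lambda\in C$.  Define
\[
f_\lambda\colon X_0\times K\lambda\longrightarrow[0,\infty),\qquad
f_\lambda(x,\eta)=\abs{\mu(x)-\eta}^2.
\]
The minimum of $f_\lambda(x,\cdot)$ is $\abs{\psi(x)-\lambda}^2$.

\begin{proposition}\label{proposition;dichotomy}
Let $(x,\eta)$ be a point that is not descending for $f_\lambda$.
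Then for all $y$ near $x$ and all $\zeta\in K\lambda$ we have
\begin{gather}
\label{equation;support}
\inner{\psi(x)-\lambda,\psi(y)-\psi(x)}\ge0,\\
\label{equation;growth}
f_\lambda(y,\zeta)\ge f_\lambda(x,\eta)+\abs{\psi(y)-\psi(x)}^2.
\end{gather}
In particular $(x,\eta)$ is a local minimum of $f_\lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma;descending}, $(x,\eta)$ is a critical point whose
Hessian has index at most $1$.  This property and the desired
inequalities are unaffected if we replace $X_0$ by a transversal $M$
through $x$, and we do so.  Put $\nu=\mu(x)$ and $\xi=\nu-\eta$.
Criticality means that $\xi\in\g_x$ and $[\nu,\eta]=0$.  Let $Q$ be
half the Hessian of $f_\lambda$.  Differentiating twice along a curve
$(x(t),e^{t\ad a}\eta)$ with $\dot x(0)=v$ gives
\begin{equation}\label{equation;hessian}
Q(v,[a,\eta])=H(v,v)+\abs{T_x\mu(v)-[a,\eta]}^2
+\inner{[a,\xi],[a,\eta]}.
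\end{equation}

Choose a maximal abelian subalgebra containing $\nu$ and $\eta$.  Let
$\alpha$ be one of its real roots and let $a$ lie in the corresponding
two-dimensional root space.  Then
\[
Q(0,[a,\eta])=\inner{[a,\nu],[a,\eta]}
=\alpha(\nu)\alpha(\eta)\abs{a}^2.
\]
As $Q$ is not negative definite on any plane, we have
$\alpha(\nu)\alpha(\eta)\ge0$ for all $\alpha$.  So a closed chamber
that contains $\nu+\eta$ contains both $\nu$ and $\eta$.  Hence there
is $k\in K$ with $\nu=k\psi(x)$ and $\eta=k\lambda$.  Putting
$\beta=\psi(x)-\lambda$ we get $\xi=k\beta$ and
$f_\lambda(x,\eta)=\abs{\beta}^2$.

Next let $v\in E$.  Since $[a,\xi]=-[a,\eta]$ for $a\in\g_\nu$, we
have $T_x\mu(v)=[a,\eta]$ for some $a\in\g_\nu$.  So
$v\mapsto(v,T_x\mu(v))$ is a linear embedding of $E$ into the tangent
space of $M\times K\lambda$, and by~\eqref{equation;hessian}
\[
Q(v,T_x\mu(v))=H(v,v)-\abs{T_x\mu(v)}^2\le H(v,v).
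\]
It follows that $\ind(x,\xi)\le1$, so $k\beta=\xi\in N_x$ by tameness.
Lemma~\ref{lemma;support} now gives~\eqref{equation;support}.
Inequality~\eqref{equation;growth} follows from it, because
\[
f_\lambda(y,\zeta)\ge\abs{\psi(y)-\lambda}^2
=\abs{\beta+\psi(y)-\psi(x)}^2.\qedhere
\]
\end{proof}

\subsection{Connectedness and convexity}

From now on we assume the hypotheses of Theorem~\ref{theorem;main}.
We fix an atlas $X_0$ with a generating pair $(U,R)$ for $\mu$, and we
write $\Delta=\Delta(\X)$.

\begin{proof}[Proof of
Theorem~\ref{theorem;main}\eqref{item;connected}]
Equip $P=X_0\times K\lambda$ with the product of $\sim$ and the
equality relation.  This relation is open, and its quotient
$\abs{\X}\times K\lambda$ is connected.  The set $U\times K\lambda$
and the product of $R$ with the diagonal form a generating pair for
$f_\lambda$.  By Proposition~\ref{proposition;dichotomy} we may apply
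Lemma~\ref{lemma;connected} to $f_\lambda$.  The set
$\{\abs{\psi-\lambda}\le r\}$ is the projection of
$\{f_\lambda\le r^2\}$, so it is connected in $\abs{\X}$.  If $x$ is a
local minimum of $\abs{\psi-\lambda}$ and $\eta$ minimizes
$f_\lambda(x,\cdot)$, then $(x,\eta)$ is a local minimum of
$f_\lambda$, and hence a global one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem;main}\eqref{item;convex}]
The set $\Delta=\psi(\bar U)$ is closed because $\psi|_{\bar U}$ is
proper.  Let $d(\lambda)$ be the distance from $\lambda\in C$ to
$\Delta$.  The points of $\Delta$ nearest to $\lambda$ are the values
of $\psi$ on the minimum set of $f_\lambda$.  On that set $\psi$ is
invariant and, by~\eqref{equation;growth}, locally constant.  By
Lemma~\ref{lemma;connected} it is constant.  So every $\lambda\in C$
has a unique nearest point $\bar\lambda\in\Delta$.  The map
$\lambda\mapsto\bar\lambda$ is continuous, since it is locally bounded
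and has closed graph.

Every $x\in\psi^{-1}(\bar\lambda)$ is the first component of a minimum
point of $f_\lambda$.  By~\eqref{equation;support} we have
$\inner{\bar\lambda-\lambda,\psi-\bar\lambda}\ge0$ on an open set
$V\supseteq\psi^{-1}(\bar\lambda)$.  The set $\psi(\bar U\setminus V)$
is closed and does not contain $\bar\lambda$.  Therefore
\[
\inner{\bar\lambda-\lambda,\sigma-\bar\lambda}\ge0\qquad
\text{for all $\sigma\in\Delta$ near $\bar\lambda$.}
\]
Suppose that $d(\lambda)>0$, and put
$e=(\bar\lambda-\lambda)/d(\lambda)$.  For $\kappa\in C$ near
$\lambda$ we obtain
\begin{equation}\label{equation;minorant}
d(\kappa)\ge\inner{e,\bar\kappa-\kappa}\ge
\inner{e,\bar\lambda-\kappa}.
\end{equation}
The right-hand side is an affine function of $\kappa$ that agrees with
$d$ at $\lambda$.

Now take a segment with endpoints in $\Delta$.  It lies in $C$.
Suppose that the maximum of $d$ on the segment is positive, and let
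$\lambda$ be the first point where it is attained.  This is an
interior point of the segment.  The affine function
in~\eqref{equation;minorant} has a local maximum there along the
segment, so it is constant along the segment.  Then $d\ge d(\lambda)$
at the nearby points of the segment, contrary to the choice of
$\lambda$.  So the segment lies in $\Delta$.
\end{proof}

\subsection{Polyhedrality}

For a compact group action the next lemma follows from linearization
at a point.  Actions of Bott type need not be linearizable, so we
argue by induction.

\begin{lemma}\label{lemma;flat}
Suppose that the action is of Bott type.  Let $x$ be a point of a
chart $M$ and let $\aaa\subseteq\g$ be an abelian subalgebra.  Then
$x$ has a neighbourhood in which $\mu^\xi(y)=\mu^\xi(x)$ for all $y$
and all $\xi\in\aaa\cap\g_y$.
\end{lemma}

\begin{proof}
We use induction on $\dim\aaa$, the case $\aaa=0$ being trivial.
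Suppose there are $y_n\to x$ and unit vectors
$\xi_n\in\aaa\cap\g_{y_n}$ with $\mu^{\xi_n}(y_n)\ne\mu^{\xi_n}(x)$.
We may assume that $\xi_n\to\xi\in\aaa\cap\g_x$.  Choose coordinates
$(z,w)$ centred at $x$ in which the zero set of $\xi_M$ is
$Z=\{w=0\}$.  For $\zeta\in\aaa$ the vector field $\zeta_M$ commutes
with $\xi_M$, so it is tangent to $Z$.  By Hadamard's lemma its
$w$-component is $B_\zeta(z,w)w$, where the square matrix
$B_\zeta(z,w)$ is smooth in $(z,w)$ and linear in $\zeta$.  The matrix
$B_\xi(0,0)$ represents the map induced by $A$ on $T_xM/\ker A$, which
is invertible because $\ker A\cap\im A=0$.  So $B_{\xi_n}(y_n)$ is
invertible for large $n$, and since $(\xi_n)_M$ vanishes at $y_n$ we
get $y_n\in Z$.

Thus $\xi\in\g_{y_n}$.  Also $\mu^\xi(y_n)=\mu^\xi(x)$, because
$\mu^\xi$ is locally constant on $Z$.  The vectors
$\xi_n'=\xi_n-\inner{\xi_n,\xi}\xi$ therefore lie in
$\aaa\cap\xi^\perp\cap\g_{y_n}$ and satisfy
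$\mu^{\xi_n'}(y_n)\ne\mu^{\xi_n'}(x)$.  This contradicts the induction
hypothesis for $\aaa\cap\xi^\perp$.
\end{proof}

\begin{proof}[Proof of
Theorem~\ref{theorem;main}\eqref{item;polyhedral}]
Fix $\sigma\in\Delta$.  We claim that
\begin{equation}\label{equation;cone}
\inner{\bar\lambda-\lambda,\bar\lambda-\sigma}=0\qquad
\text{for all $\lambda\in C$ near $\sigma$.}
\end{equation}
Suppose this fails along a sequence $\lambda_n\to\sigma$.  Then
$\bar\lambda_n\to\sigma$.  Choose $x_n\in U$ with
$\psi(x_n)=\bar\lambda_n$.  By properness we may assume that
$x_n\to x$, and by sliding along plaques we may move the $x_n$ into a
transversal $M$ through $x$.  Lemma~\ref{lemma;straighten} gives
$y_n\to x$ and $k\in K$ with $\mu(y_n)=k\bar\lambda_n$ and
$\mu(x)=k\sigma$.  The point $y_n$ minimizes
$\abs{\mu-k\lambda_n}^2$, so $k(\bar\lambda_n-\lambda_n)\in\g_{y_n}$.
Lemma~\ref{lemma;flat} with $\aaa=k\ttt$ now
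yields~\eqref{equation;cone} for $\lambda=\lambda_n$ and $n$ large.
This contradiction proves the claim.

Let $\tau\in\Delta$ be close to $\sigma$.  Then $\lambda=2\tau-\sigma$
lies in $C$, because $C$ is a polyhedron.  Put
$\beta=\bar\lambda-\lambda$.  Convexity of $\Delta$ gives
$\inner{\beta,\tau-\bar\lambda}\ge0$, so by~\eqref{equation;cone}
\[
-\abs{\beta}^2=\inner{\beta,\lambda-\bar\lambda}
=2\inner{\beta,\tau-\bar\lambda}-\inner{\beta,\sigma-\bar\lambda}\ge0.
\]
Hence $2\tau-\sigma\in\Delta$ for all $\tau\in\Delta$ near $\sigma$.
A polytope $\Pi$ has the same property at each of its points, and
therefore so does $\Delta\cap\Pi$.  As $\tau$ is the midpoint of
$\sigma$ and $2\tau-\sigma$, the extreme points of the compact convex
set $\Delta\cap\Pi$ have no accumulation point.  So there are finitely
many, and $\Delta\cap\Pi$ is a polytope.  If $\X$ is compact, we can
take $\Pi\supseteq\Delta$.
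\end{proof}

\subsection{Openness}

\begin{proof}[Proof of Theorem~\ref{theorem;main}\eqref{item;open}]
Open subsets of charts are charts.  So it suffices to show that, for a
chart $M$ and $\sigma\in\psi(M)$, the set $\psi(M)$ is a neighbourhood
of $\sigma$ in $\Delta$.  Choose $x\in M\cap\psi^{-1}(\sigma)$ for
which $\h=\g_x$ has the least possible dimension.  Normal coordinates
for an $\h$-invariant metric identify a neighbourhood of $x$ with a
ball in $V=T_xM$, on which $\h$ acts by skew linear maps.  Let $V^\h$
be the fixed subspace, and define $\h$-invariant subspaces
\[
W=(\g\cdot x)^\perp,\qquad F=V^\h\cap\ker T_x\mu,\qquad
S=(\g\cdot x+F)^\perp\subseteq W.
\]
All that follows takes place near $0\in V$.

\emph{Step}~1.  \emph{A local minimum of $\abs{\psi-\lambda}$ on $S$
close to $0$ is a local minimum on $M$.}  Let $v\in F$.  The linear
function $\ell=\omega_x(v,\cdot)$ is $\h$-invariant and vanishes on
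$\g\cdot x$.  The map $\h^\perp\times W\to M$ given by
$(b,w)\mapsto\exp(b)\cdot w$ is a local diffeomorphism at $0$, so we
can define a function $u$ by $u(\exp(b)\cdot w)=\ell(w)$.  Every group
element near the identity has the form $\exp(b)\exp(c)$ with small
$b\in\h^\perp$ and $c\in\h$, so $u$ is $\g$-invariant.  Also
$d_xu=\ell$.  Hence the Hamiltonian flow of $u$ preserves $\mu$ and
has velocity $v$ at $x$.  Let $\phi^1,\dots,\phi^m$ be the flows
obtained in this way from a basis of $F$.  The map
\[
\Theta(a,t,s)=\exp(a)\cdot\phi^1_{t_1}\cdots\phi^m_{t_m}(s),\qquad
(a,t,s)\in\g\times\R^m\times S,
\]
is a submersion near $0$.  It satisfies $\Theta(0,0,s)=s$ and
$\psi(\Theta(a,t,s))=\psi(s)$.  This proves the assertion, in a
neighbourhood of $0$ that does not depend on $\lambda$.

\emph{Step}~2.  \emph{The point $0$ is isolated in
$S\cap\psi^{-1}(\sigma)$.}  At a point $s\in W$ near $0$ the vector
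fields of $\h$ are tangent to $W$, and those of nonzero elements of
$\h^\perp$ are not.  So $\g_s\subseteq\h$.  If also $\psi(s)=\sigma$,
the choice of $x$ forces $\g_s=\h$, that is, $s\in V^\h$.  It remains
to show that $0$ is isolated in $S\cap V^\h\cap\mu^{-1}(K\sigma)$.
Suppose that $v\in S\cap V^\h$ and that $T_x\mu(v)$ is tangent to
$K\sigma$.  Then $v\in\g\cdot x+\ker T_x\mu$.  The orthogonal
projection onto $V^\h$ preserves every $\h$-invariant subspace, so
$v\in\g\cdot x+F$, and hence $v=0$.  Thus the composition of
$\mu|_{S\cap V^\h}$ with a local submersion cutting out $K\sigma$ is
an immersion at $0$, and the assertion follows.

\emph{Step}~3.  By Step~2 there are a small closed ball $B\subseteq S$
about $0$ and an $\eps>0$ such that $\abs{\psi-\sigma}\ge2\eps$ on
$\partial B$.  (If $S=0$, the boundary is empty.)  Let
$\lambda\in\Delta$ satisfy $\abs{\lambda-\sigma}<\eps$.  The function
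$\abs{\psi-\lambda}$ is less than $\eps$ at $0$ and greater than
$\eps$ on $\partial B$, so its minimum on $B$ is attained at an
interior point $s$.  By Step~1 and part~\eqref{item;connected}, $s$ is
a global minimum on $\abs{\X}$.  Since $\lambda\in\Delta$, this means
that $\psi(s)=\lambda$.
\end{proof}


\section{Applications and examples}

We specialize Theorem~\ref{theorem;main} to foliations and to actions
of group stacks, and then examine how far its hypotheses are needed.

\subsection{Foliations and group stacks}

\begin{corollary}\label{corollary;foliation}
Let $X_0$ be a connected presymplectic manifold whose leaf stack is a
Hamiltonian $\g$-stack, and suppose that $\mu\colon X_0\to\g$ is
proper.  Then $\psi(X_0)$ is closed, convex, and locally polyhedral,
and $\psi\colon X_0\to\psi(X_0)$ has connected fibres, in each of the
following cases:
\begin{enumerate}
\item\label{item;case-bott}
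on transversals the components of $\mu$ are Morse-Bott functions with
symplectic critical manifolds and even indices;
\item\label{item;case-riemann}
the null foliation has a $\g$-invariant transverse Riemannian metric;
\item\label{item;case-clean}
the action comes from a clean action of a compact connected group.
\end{enumerate}
In the last two cases $\psi\colon X_0\to\psi(X_0)$ is open.
\end{corollary}

\begin{proof}
In case~\eqref{item;case-riemann} the action is plainly elliptic, and
in case~\eqref{item;case-clean} it is elliptic by
Proposition~\ref{proposition;clean}.  By
Proposition~\ref{proposition;bott} it is tame and of Bott type in all
three cases.  Now apply Lemma~\ref{lemma;leaf} and
Theorem~\ref{theorem;main}, and use that $X_0\to\abs{\X}$ is open and
has connected fibres.
\end{proof}

The moment body of a Hamiltonian groupoid depends only on the map
$\mu\colon X_0\to\g$.  So \cite[Theorem~7.4.2]{hs} follows from
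case~\eqref{item;case-clean} with $X_0$ compact, whether or not the
presenting groupoid is source-connected.

\begin{corollary}\label{corollary;group}
Let $\GG$ be a connected \'etale Lie group stack with compact Lie
algebra.  Let $\X$ be a connected Hamiltonian $\GG$-stack with tame
action and properly generated moment map.  Then $\bmu(\X)\cap C$ is
closed and convex, and the nonempty fibres of
$\bmu\colon\abs{\X}\to\Lie(\GG)^*$ are connected.
\end{corollary}

\begin{proof}
Only the last assertion needs proof.  By~\cite[Theorems~6.5.3
and~7.3.2]{hs}, $\X$ has a presentation on which the simply connected
Lie group with Lie algebra $\g$ acts by groupoid automorphisms, with
$\mu$ equivariant.  The commutator subgroup $L$ of this group is
compact and connected and acts on $\g$ through $K$.  Suppose that
$\mu^{-1}(\nu)\subseteq X_0$ is the disjoint union of closed saturated
sets $A_0$ and $A_1$.  The stabilizer $L_\nu$ is connected, so it
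preserves each of them.  Therefore $LA_0$ and $LA_1$ are disjoint
closed saturated sets with union $\psi^{-1}(q(\nu))$.  By
Theorem~\ref{theorem;main}\eqref{item;connected} one of them is empty.
\end{proof}

\subsection{The role of the hypotheses}\label{subsection;sharp}

\begin{example}[curved moment bodies]
The moment map of $\X_D$ is properly generated by
Lemma~\ref{lemma;leaf}.  Example~\ref{example;domain-tame} and
Theorem~\ref{theorem;main} show that $\X_D$ is tame if and only if $D$
is convex.  So tameness cannot be omitted, and in this family it is
necessary as well as sufficient.  If $D$ is a round ball and $n\ge2$,
the theorem applies although the moment body is not a polyhedron.
This stack therefore has no presentation satisfying the hypotheses
of~\cite[Theorem~7.4.2]{hs} or~\cite[Theorem~2.2]{ls}.
\end{example}

\begin{example}[failure of openness]
Let $b\ge0$ be a smooth convex function on $\R$ with zero set
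$[-\frac14,\frac14]$ and with $b(\pm\frac12)>1$.  Put
\[
\rho(p)=p_1^2+p_2^2(1+p_3^2)+b(p_3)-1.
\]
The domain $D$ lies in the slab $\abs{p_3}<\frac12$.  There $\rho$ is
convex, because the Hessian of $p_2^2(1+p_3^2)$ has positive trace and
determinant $4p_2^2(1-3p_3^2)\ge0$.  So $\X_D$ is tame.  It remains
tame for the subtorus with moment map $(p_1,p_2)$, since passing to a
subtorus can only enlarge $E$.  The new moment body is the unit disc.
Over a point of the unit circle with $p_2\ne0$ we must have $p_3=0$,
whereas $(1,0,\frac14)\in D$.  So the image of the open set
$\{p_3>0\}$ is not open in the disc.  Thus tameness alone does not
imply Theorem~\ref{theorem;main}\eqref{item;open}.  We do not know
whether openness holds for all tame actions of Bott type.
\end{example}

\begin{example}[compactness is not enough]\label{example;glue}
Take two toric manifolds $S^2\times S^2$ with moment polygons
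$[0,2]\times[0,1]$ and $[0,1]\times[0,2]$.  In both, the preimage of
$(0,1)^2$ is isomorphic to $\TT^2\times(0,1)^2$.  Gluing along these
open sets gives a non-Hausdorff manifold, which is a compact connected
Hamiltonian $\TT^2$-stack with an elliptic action.  Its moment body is
the union of the two rectangles and is not convex.  So proper
generation cannot be replaced by compactness of $\abs{\X}$.
\end{example}

We end with a partial converse to the theorem.  For abelian $\g$ the
subspace $\g\cdot x$ lies in $\ker T_x\mu$ and,
by~\eqref{equation;linear}, in the radical of $H$.  At a pair of index
$0$ where $H$ has no further degeneracy on $\ker T_x\mu$, the
condition in Definition~\ref{definition;tame} is forced by the
conclusions of the theorem.

\begin{proposition}
Let $\g$ be abelian and let $\X$ be any Hamiltonian $\g$-stack for
which assertions \eqref{item;connected} and~\eqref{item;convex} of
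Theorem~\ref{theorem;main} hold.  Let $(x,\xi)$ be a critical pair in
a chart such that $H$ is positive definite on
$(\ker T_x\mu)/(\g\cdot x)$.  Then $x$ is a global minimum of
$\mu^\xi$.
\end{proposition}

\begin{proof}
Let $W$ be a submanifold through $x$ whose tangent space is
complementary to $\g\cdot x$, and put $\lambda=\mu(x)-\eps\xi$.  The
function $\frac12\abs{\mu-\lambda}^2$ is critical at $x$, with Hessian
$\eps H(v,v)+\abs{T_x\mu(v)}^2$.  For small $\eps>0$ this form is
positive definite on $T_xW$, because $H$ is positive definite on
$T_xW\cap\ker T_x\mu$.  Since $\mu$ is invariant under the local
action, $x$ is a local minimum of $\abs{\mu-\lambda}$, and hence a
global one.  So $\mu(x)$ is the point of the convex set $\Delta(\X)$
nearest to $\lambda$.  This gives $\inner{\xi,\sigma-\mu(x)}\ge0$ for
all $\sigma\in\Delta(\X)$.
\end{proof}


\end{document}
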